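\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BE}{{\bf E}}
\newcommand{\BG}{{\bf G}}
\newcommand{\BF}{{\bf F}}
\newcommand{\BV}{{\bf V}}
\newcommand{\BX}{{\bf X}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}{\mathfrak l}

\title{On the canonical frame of a regular pair:\\ a short proof}
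\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kry\'nski solved the equivalence problem for regular pairs $(\XX,\VV)$, where $\XX$ is a line field and $\VV$ is a possibly non-integrable distribution, by means of a canonical frame on a principal bundle. He also found the pairs with the largest symmetry group. We give a short, self-contained proof of his theorem. The frame is fixed by three pointwise conditions on the differential of a tautological form, and these make up a diagonal linear system.

For pairs defined by systems $x^{(k+1)}=F(t,x,x',\ldots,x^{(k)})$ the same conditions yield a Cartan connection.
\end{abstract}

\section{Introduction}
A system $(F)$ of ordinary differential equations
$$
x^{(k+1)}=F(t,x,x',\ldots,x^{(k)}),\qquad x\in\R^m,
$$
defines two distributions on the space $J^k$ of $k$-jets: the line field $\XX$ tangent to the solutions, and the vertical distribution $\VV$ of the projection $J^k\to J^{k-1}$. Contact equivalence of systems amounts to equivalence of such pairs. The linear theory goes back to E.~J.~Wilczynski \cite{W}, and non-linear equations of low order were treated by S.-S.~Chern \cite{C}, R.~Bryant \cite{B} and M.~Fels \cite{F}, among others. In arbitrary order a Cartan connection was constructed by B.~Doubrov, B.~Komrakov and T.~Morimoto \cite{DKM} (see also \cite{CDT}). Their method needs a fixed symbol algebra of $\XX\oplus\VV$.

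W.~Kry\'nski \cite{K1} extended the solution to \emph{regular} pairs. For these nothing is assumed about the brackets of $\VV$ with itself, and one only asks that repeated bracketing with $\XX$ enlarge $\VV$ as fast as possible. He treated a variant for $m=1$ by the same method in \cite{K2} and returned to the subject in \cite{K4}. A general prolongation theory for fields of curves of flags, which gives frames on bundles that need not be principal, was developed by B.~Doubrov and I.~Zelenko \cite{DZ2}. Their recent paper \cite{DZ3} deals with pairs of integrable distributions.

Our purpose is to give a simple proof of the main theorem of \cite{K1}:

\begin{theorem}[Kry\'nski]\label{main}
Assume that $k>2$, or that $k=2$ and $m>1$. Let $(\XX,\VV)$ be a regular pair with $\rk\,\VV=m$ on a connected manifold $M$ of dimension $n=(k+1)m+1$. Then there is a canonical principal $\mathrm{PGL}(2)_0\times\mathrm{GL}(m)$-bundle $B(\XX,\VV)\to M$ with a canonical frame. Two pairs are equivalent exactly when their frames are diffeomorphic. The dimension of the symmetry group does not exceed $n+m^2+2$, and equals this number exactly when the pair is locally equivalent to the pair of the trivial system $x^{(k+1)}=0$.
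\end{theorem}
Here $\mathrm{PGL}(2)_0$ consists of the maps $t\mapsto at/(1+bt)$, $a\neq0$. As in \cite{K1}, the problem is a local one. In particular, maximal dimension means that each point has a connected neighbourhood with $n+m^2+2$ independent infinitesimal symmetries. Global equivalences and global symmetries are discussed in the course of the proof.

The main difficulty is to lift $\VV$ to the bundle. In \cite{K1} one writes the lift $\BX$ of $\XX$ in fibre coordinates, takes a lift $\BV^0$ of $\VV$ with unknown coefficients, and expands the brackets $[\BV^0,\ad^i_\BX\BV^0]$ for $i=1,2,3$. The result is a coupled system which contains the unknowns together with their derivatives. We use instead a tautological form $\theta=(\theta^0,\ldots,\theta^k)$, which is defined before any lift of $\VV$ is chosen, and we look only at its \emph{last} two components. The conditions on the lift then involve a single tangent space, and they are solved by dividing by one constant. This constant is non-zero precisely under the assumption of the theorem. No fibre coordinates, expansions of brackets or prolongation theory are needed. The normal form along $\XX$, whose computation in \cite{K1} is partly left to another paper, is derived in full from Taylor's formula.

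Much of the framework is borrowed. The bundle, the field $\BX$, the fields $\ad^i_\BX\BV^0$ and the use of homogeneity to find the flat model are taken from \cite{K1}; a similar bundle occurs in \cite{DZ1}. The normal form is the classical one of Laguerre and Forsyth \cite{W}, applied to the linearisation along $\XX$ as in \cite{D}. Normalising the differential of a tautological form is Cartan's method \cite{S}, used in related settings in \cite{B,DZ2,K3}. Our contribution is the choice of conditions in Lemma~\ref{lift} and the short argument it allows. We do not claim that the resulting frame coincides with that of \cite{K1}. It does satisfy the structural equations found there, as we check in Section~5, which is not needed for Theorem~\ref{main}.

\section{Geometry of ODE}
All objects are smooth. Let $\XX$ be a line field and $\VV$ a distribution of rank $m$ on a manifold $M$ of dimension $n=(k+1)m+1$. Locally, choose a nowhere vanishing section $X$ of $\XX$ and a frame $V=(V_1,\ldots,V_m)$ of $\VV$. The spaces
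$$
\VV^i=\spn\{X,V,\ad_XV,\ldots,\ad_X^iV\}
$$
do not depend on these choices.

\begin{definition}
The pair $(\XX,\VV)$ is \emph{regular} if $\rk\,\VV^i=(i+1)m+1$ for $i=0,\ldots,k$, that is, if $(X,V,\ad_XV,\ldots,\ad_X^kV)$ is a local frame on $M$. An \emph{equivalence} is a diffeomorphism carrying one pair to another, and a \emph{symmetry} is an equivalence of a pair with itself.
\end{definition}

In the standard coordinates $(t,x^0,\ldots,x^k)$ on $J^k$, the pair of a system $(F)$ is spanned by
$$
X_F=\partial_t+\sum_{i<k}\sum_j x^{i+1}_j\partial_{x^i_j}+\sum_jF_j\partial_{x^k_j}
\qquad\mbox{and}\qquad V_j=\partial_{x^k_j}.
$$
It is regular, since $\VV^i=\spn\{X_F,\partial_{x^k},\ldots,\partial_{x^{k-i}}\}$. Pairs equivalent to such a pair are said to be of \emph{equation type}. We call a pair \emph{flat} if it is locally equivalent to the pair with $F=0$. Two well-known facts about flat pairs will be used.

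\begin{proposition}\label{flat}
{\rm(a)} The pair of the trivial system has $n+m^2+2$ infinitesimal symmetries which are linearly independent over $\R$ on every open set.

{\rm(b)} A regular pair is flat if, near each point, $X$ and $V$ can be chosen so that $\ad_X^{k+1}V=0$ and all the fields $\ad_X^iV_j$ commute.
\end{proposition}
\begin{proof}
(a) The flows of the $3+m^2+(k+1)m$ vector fields
$$
\partial_t,\quad t\partial_t,\quad t^2\partial_t+kt\sum_jx_j\partial_{x_j},\quad x_l\partial_{x_j},\quad t^i\partial_{x_j}\quad(0\leq i\leq k)
$$
permute the graphs of polynomials of degree at most $k$. (The third flow is $(t,x)\mapsto(t/(1-st),\,x/(1-st)^k)$.) Hence their prolongations to $J^k$ preserve $\XX$. Like all prolonged transformations, they preserve $\VV$.

(b) For $F=0$ we have $\ad^i_{X_F}V_j=(-1)^i\partial_{x^{k-i}_j}$, and the stated relations hold. So the frames $(X,V,\ldots,\ad_X^kV)$ of the two pairs have the same constant structure functions. Such frames are locally diffeomorphic: the sums of corresponding fields span an involutive distribution on the product of the two manifolds, and its leaves are locally the graphs of the required maps.
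\end{proof}

\section{Normal Form}
From now on the pair is regular. A \emph{framed curve} is a germ at $t=0$ of a pair $(\gamma,\nu)$, where $\gamma$ is an immersed curve tangent to $\XX$ and $\nu(t)\colon\R^m\to\VV(\gamma(t))$ is a linear isomorphism. Take independent local first integrals $z=(z_1,\ldots,z_{n-1})$ of $\XX$ and form the $(n-1)\times m$ matrices
$$
v(t)=dz\circ\nu(t),\qquad v_i(t)=\frac{1}{i!}v^{(i)}(t).
$$
Extend $\dot\gamma$ and $\nu$ to $X$ and $V$ as above. Since $X(z)=0$, we have $dz([X,Y])=X(dz(Y))$ for every $Y$, and so $v^{(i)}=dz(\ad_X^iV)$ along $\gamma$. Regularity thus says that the square matrix $(v_0,\ldots,v_k)$ is invertible. Consequently
$$
v_{k+1}=v_0K_0+\cdots+v_kK_k
$$
for unique $m\times m$ matrices $K_i(t)$. Another choice of $z$ multiplies $dz$ and all $v_i$ on the left by one matrix, constant along $\gamma$, so the $K_i$ do not depend on $z$.

\begin{definition}
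A framed curve is \emph{normal} if $K_k=0$ and $\tr\,K_{k-1}=0$ for all $t$.
\end{definition}

We write $S(\vp)=\vp'''/\vp'-\frac32(\vp''/\vp')^2$ for the Schwarzian derivative.

\begin{lemma}\label{schwarz}
Suppose that $K_k\equiv0$ for $(\gamma,\nu)$, and let $\vp$ be a change of parameter. Then the framed curve $(\gamma\circ\vp,\ |\vp'|^{-k/2}\,\nu\circ\vp)$ has
$$
\tilde K_k=0,\qquad \tilde K_{k-1}=(\vp')^2\,K_{k-1}\circ\vp-\frac{k+2}{12}S(\vp)\,\Id.
$$
\end{lemma}
\begin{proof}
The claim is clear for affine $\vp$. It is therefore enough to check it at $t=0$ for $\vp=t+c_2t^2+c_3t^3+\cdots$. Put $\sigma=c_2^2-c_3=-\frac16S(\vp)(0)$. Then
$$
\vp/\sqrt{\vp'}=t\left(1+\tfrac12\sigma t^2+\cdots\right),\qquad t/\vp=1-c_2t+\sigma t^2+\cdots.
$$
Taylor's formula gives $\tilde v=\sum_{i\leq k+1}v_i(0)f_i+O(t^{k+2})$, where $f_i=\vp^i(\vp')^{-k/2}=t^i+\cdots$. By the expansions above,
$$
f_k=t^k\left(1+\tfrac k2\sigma t^2+\cdots\right),\qquad
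f_{k-1}=t^{k-1}\left(1-c_2t+\tfrac{k+2}{2}\sigma t^2+\cdots\right).
$$
Hence, at $t=0$, we have $\tilde v_i=v_i$ modulo $v_0,\ldots,v_{i-1}$, and
$$
\tilde v_{k+1}=v_{k+1}+\tfrac{k+2}{2}\sigma v_{k-1}
=\tilde v_{k-1}\left(K_{k-1}+\tfrac{k+2}{2}\sigma\,\Id\right)\mod v_0,\ldots,v_{k-2}.
$$
This is the assertion.
\end{proof}

\begin{lemma}\label{normal}
For any prescribed 2-jet $j_0^2\gamma$ and value $\nu(0)$ there is exactly one normal framed curve. It depends smoothly on these data.
\end{lemma}
\begin{proof}
Start from any framed curve with the given data. Replacing $\nu$ by $\nu G(t)$ replaces $v_{k+1}$ by $v_k(K_kG+G')$ modulo $v_0,\ldots,v_{k-1}$. Solving $G'=-K_kG$, we see that along any $\gamma$ there is exactly one $\nu$ with $K_k\equiv0$ and the given $\nu(0)$. Take this $\nu$. The framed curves with $K_k\equiv 0$ and the given data are then precisely those of Lemma~\ref{schwarz} with $\vp=t+O(t^3)$. The remaining condition $\tr\,\tilde K_{k-1}=0$ expresses $\vp'''$ through $\vp,\vp',\vp''$, so it determines $\vp$. Smoothness is that of solutions of ODEs with parameters.
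\end{proof}

\section{Canonical Frame}
Let $B=B(\XX,\VV)$ be the manifold of all data $p=(j_0^2\gamma,\nu(0))$, with the projection $\pi(p)=\gamma(0)$. An element $h=(\vp,g)$ of $H=\mathrm{PGL}(2)_0\times\mathrm{GL}(m)$, where $\vp(t)=at/(1+bt)$, acts by
$$
R_hp=ph=(j^2_0(\gamma\circ\vp),\ \nu(0)g).
$$
Each 2-jet of a change of parameter fixing $0$ is the jet of exactly one such $\vp$. Thus $B$ is a principal $H$-bundle over $M$, and $\dim B=n+m^2+2$. Let $\BF^0$, $\BF^1$ and $\BG_A$, for $A\in\mathfrak{gl}(m)$, be the fundamental vector fields of the one-parameter subgroups $a=e^{-s}$, $b=-s$ and $g=e^{sA}$, respectively. We have $[\BF^0,\BF^1]=\BF^1$, and both of these fields commute with $\BG_A$.

By Lemma~\ref{normal} we may identify points of $B$ with normal framed curves. Shifts of the parameter preserve normality, so they define a local flow on $B$. We denote its generator by $\BX$; it projects to $\dot\gamma(0)$. The values of $v_i$ and $K_i$ at $t=0$ become functions on $B$ (the former over the domain of $z$), for which we keep the same letters. Since $S(\vp)=0$, Lemma~\ref{schwarz} shows that the normal curve $ph$ has
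\begin{equation}\label{action}
\tilde v(t)=(1+bt)^kv(\vp(t))g=\sum_{i=0}^k(at)^i(1+bt)^{k-i}\,v_i(p)g+O(t^{k+1}).
\end{equation}
Therefore, for $0\leq i\leq k$ and with $v_{-1}=0$,
\begin{equation}\label{derivatives}
\begin{aligned}
\BX(v_i)&=(i+1)v_{i+1},&\qquad \BG_A(v_i)&=v_iA,\\
\BF^0(v_i)&=-iv_i,& \BF^1(v_i)&=-(k-i+1)v_{i-1}.
\end{aligned}
\end{equation}

Regard $z$ as a function on $B$, and define $\R^m$-valued 1-forms $\theta^0,\ldots,\theta^k$ by
\begin{equation}\label{theta}
dz=v_0\theta^0+\cdots+v_k\theta^k.
\end{equation}
Like the $K_i$, they do not depend on $z$, so they are defined on all of $B$. Their common kernel $\ker\theta=\pi_*^{-1}\XX$ is spanned by $\BX$ and the fundamental fields.

\begin{lemma}\label{dtheta}
If $Z=\lambda\BX+\alpha\BF^0+\beta\BF^1+\BG_A$, then for $j=0,\ldots,k$
$$
d\theta^j(Z,\cdot)=(j\alpha-A)\theta^j+(k-j)\beta\,\theta^{j+1}-\lambda\left(j\theta^{j-1}+(k+1)K_j\theta^k\right).
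$$
\end{lemma}
\begin{proof}
As $Z(z)=0$ and $\theta^j(Z)=0$, the Lie derivative of \eqref{theta} along $Z$ reads
$$
0=\sum_iZ(v_i)\theta^i+\sum_jv_j\,d\theta^j(Z,\cdot).
$$
Insert \eqref{derivatives} and take the coefficient of $v_j$.
\end{proof}

We come to the main step. A \emph{lift} at $p\in B$ is a linear map $\xi\colon\R^m\to T_pB$ with $\pi_*\xi=\nu(0)$. Note that $\theta(\xi u)=(u,0,\ldots,0)$. Choose linear maps $\eta_0,\ldots,\eta_k\colon\R^m\to T_pB$ with $\theta^j(\eta_iw)=\delta^j_iw$, and put
$$
T^j_i(u,w)=d\theta^j(\xi u,\eta_iw).
$$
To a bilinear map $T\colon\R^m\times\R^m\to\R^m$ we assign the covector
$$
(\tau T)(u)=\tr\,T(u,\cdot)-\ve\,\tr\,T(\cdot,u),\qquad
\ve=\begin{cases}0,&k>2,\\ 1/m,&k=2.\end{cases}
$$
For a covector $\ell$ we have
\begin{equation}\label{traces}
\tau\bigl(\ell(w)u\bigr)=(1-m\ve)\ell,\qquad \tau\bigl(\ell(u)w\bigr)=(m-\ve)\ell.
\end{equation}
For $k\geq2$, the assumption of Theorem~\ref{main} says exactly that $m-\ve\neq0$.

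\begin{lemma}\label{lift}
The conditions
\begin{equation}\label{conditions}
T^k_k=0,\qquad \tau\bigl(T^k_k-T^{k-1}_{k-1}\bigr)=0,\qquad \tau T^{k-1}_k=0
\end{equation}
do not depend on the choice of the $\eta_i$. They are satisfied by exactly one lift at $p$, and this lift is smooth in $p$.
\end{lemma}
\begin{proof}
The vector $\eta_iw$ is determined up to an element of $\ker\theta$. Let $\lambda(w)$ be the coefficient of $\BX$ in this element. By Lemma~\ref{dtheta}, adding it leaves $T^j_i$ unchanged for $j\geq2$ and adds $\lambda(w)u$ to $T^1_i$. The upper index $1$ occurs in \eqref{conditions} only if $k=2$, and then $\tau$ annihilates $\lambda(w)u$ by \eqref{traces}.

If $\xi$ is one lift, the general lift is
$$
u\mapsto\xi u+\alpha(u)(\BF^0+k\BG_\Id)+\beta(u)\BF^1-\BG_{A(u)},
$$
with arbitrary linear $\alpha$, $\beta$ and $A$. By Lemma~\ref{dtheta} and \eqref{traces}, passing to this lift adds to the three left hand sides of \eqref{conditions}, respectively,
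$$
A(u)w,\qquad (m-\ve)\alpha,\qquad (m-\ve)\beta.
$$
So \eqref{conditions} determines $A$, $\alpha$ and $\beta$. They are smooth if $\xi$ and the $\eta_i$ are chosen smoothly near $p$.
\end{proof}

With this lift we define, for $u\in\R^m$ and $i=0,\ldots,k$,
$$
\BV^0_u=\xi u,\qquad \BV^i_u=\ad^i_\BX\BV^0_u.
$$
Since $\BX(z)=0$, we get $dz(\BV^i_u)=\BX^i(v_0)u=i!\,v_iu$, that is, $\theta^j(\BV^i_u)=i!\,\delta^j_iu$. Hence
$$
(\BG_A,\BF^0,\BF^1,\BX,\BV^0_u,\ldots,\BV^k_u),
$$
with $A$ and $u$ running through the standard bases, is a frame on $B$. This is the \emph{canonical frame}.

\begin{lemma}\label{weights}
If $h=(t\mapsto at,\,g)$, then $R_h^*\BX=a\BX$ and $R_h^*\BV^i_u=a^i\BV^i_{gu}$. In particular
$$
[\BF^0,\BX]=-\BX,\quad [\BG_A,\BX]=0,\quad [\BF^0,\BV^i_u]=-i\BV^i_u,\quad [\BG_A,\BV^i_u]=\BV^i_{Au}.
$$
\end{lemma}
\begin{proof}
If $p(t)$ is a trajectory of $\BX$, then so is $p(at)h$. This gives the first formula. By \eqref{action}, $v_i(ph)=a^iv_i(p)g$, so $R_h^*\theta^i=a^{-i}g^{-1}\theta^i$. Given $\xi$ and $\eta_i$ at $p$, we may thus use $R_{h*}\xi g$ and $a^iR_{h*}\eta_ig$ at $ph$. This replaces $T^j_i(u,w)$ by $a^{i-j}g^{-1}T^j_i(gu,gw)$ and preserves \eqref{conditions}. By uniqueness $R_h^*\BV^0_u=\BV^0_{gu}$. Now apply $\ad^i_\BX$, and differentiate with respect to $h$ to get the brackets.
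\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
The bundle and the frame have been constructed. Three assertions remain.

{\bf Equivalence.}
The construction uses nothing but the pair. So an equivalence of pairs induces an isomorphism of the bundles which preserves the frames. Conversely, let $\Psi$ be a local diffeomorphism of the bundles which preserves the frames. It preserves the vertical distribution, and hence locally covers a diffeomorphism $\psi$ of the bases. At every point $\pi_*\BX$ spans $\XX$ and the vectors $\pi_*\BV^0_u$ span $\VV$. Thus $\psi$ is an equivalence.

If $\Psi$ is global and maps fibres onto fibres, then $\psi$ is global. When the distributions are orientable, as they are for equations, any global $\Psi$ will do: restrict it to a component of $B$, whose fibres are then connected.

{\bf The bound.}
An infinitesimal symmetry $Y$ prolongs, linearly in $Y$, to a vector field $\hat Y$ on $B$ which commutes with the frame. The zero set of $\hat Y$ is invariant under the flows of the frame, so it is a union of components of $B$. Each component projects onto $M$. Hence $Y\mapsto\hat Y(p)$ is injective for every $p\in B$, and the algebra of infinitesimal symmetries has dimension at most $\dim B=n+m^2+2$. The same holds on any connected open subset of $M$.

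The bound passes to the group of global symmetries by Palais' theorem \cite[Theorem~I.3.1]{Ko}: if the generators of the one-parameter subgroups of a group of diffeomorphisms lie in a finite-dimensional Lie algebra, then the group is a Lie group and these generators form its Lie algebra.

{\bf The case of equality.}
Flat pairs attain the bound by Proposition~\ref{flat}(a). Conversely, suppose that it is attained on a connected open set, which we may take to be $M$. The fields $\hat Y$ then span every tangent space of $B$, and they annihilate the structure functions of the frame. So on each component of $B$ the frame is a basis of a real Lie algebra. Put $\BE=(k+1)\BG_\Id-\BF^0$. By Lemma~\ref{weights}, the derivation $\ad_\BE$ is diagonal in this basis, with the following eigenvalues:
$$
\begin{array}{c|c|c|c}
\BF^1&\BF^0,\ \BG_A&\BX&\BV^i_u\\ \hline
-1&0&1&k+1+i
\end{array}
$$
Eigenvalues add under brackets, and none exceeds $2k+1$. Therefore
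$$
[\BV^i_u,\BV^j_w]=0,\qquad [\BX,\BV^k_u]=0.
$$
It follows that $\BX$ and the $\BV^i_u$ span an involutive distribution complementary to the fibres. Its leaves project to $M$ by local diffeomorphisms, which carry $\BX$ and $\BV^0$ to fields $X$ and $V$ as in Proposition~\ref{flat}(b). Thus the pair is flat.\hfill$\Box$

\section{Cartan Connection}
Lemma~\ref{weights} contains all the structural equations of \cite[Theorem~4.4]{K1} except those involving $\BF^1$. We finish by deriving these as well.

\begin{proposition}\label{structure}
Under the assumptions of Theorem~\ref{main},
$$
[\BF^1,\BX]=-2\BF^0-k\BG_\Id.
$$
If the pair is locally of equation type, then also
$$
[\BF^1,\BV^i_u]=i(i-1-k)\BV^{i-1}_u.
$$
\end{proposition}
\begin{proof}
Both sides of the first equation annihilate $z$, so they lie in $\ker\theta$. By \eqref{derivatives}, a vector in $\ker\theta$ is determined by its action on $v_0$ and $v_1$, and both sides send $v_i$ to $(2i-k)v_i$ for $i=0,1$.

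For a pair of equation type $\VV$ is integrable and $[\VV,\VV^i]\subseteq\VV^i$ for $i\geq1$, as one sees in the coordinates of Section~2. The form $\theta^j$ annihilates $\pi_*^{-1}\VV^i$ for $j>i$. Hence, if we take $\eta_0=\xi$, then $T^j_i=0$ for $j>i$. In other words, the matrix $T=(T^j_i)$ with row index $j$ is upper triangular.

Let $h=(t\mapsto t/(1+bt),\,\Id)$. By \eqref{action}, $R_h^*\theta=U^{-1}\theta$, where $U$ is a constant unipotent upper triangular matrix of order $k+1$ with $U^{k-1}_k=b$. The lift $R_{h*}\xi$, together with the maps $R_{h*}(\eta_0,\ldots,\eta_k)U$, has the matrix $U^{-1}TU$. This conjugation keeps the diagonal of $T$ and adds $b(T^{k-1}_{k-1}-T^k_k)$ to $T^{k-1}_k$. So it preserves \eqref{conditions}, and uniqueness gives $[\BF^1,\BV^0_u]=0$. The general case follows by induction from the Jacobi identity
$$
[\BF^1,\BV^{i+1}_u]=(2i-k)\BV^i_u+[\BX,[\BF^1,\BV^i_u]].
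$$
\end{proof}

The brackets found so far show that the frame of the trivial system spans the Lie algebra
$$
\fl=(\mathfrak{sl}(2)\oplus\mathfrak{gl}(m))\ltimes(\R^{k+1}\otimes\R^m).
$$
For any pair of equation type the canonical frame identifies each $T_pB$ with $\fl$, and takes fundamental fields to their generators. By Lemma~\ref{weights} and Proposition~\ref{structure}, each $R_h$ transforms the frame by a constant matrix, the same as for the trivial system, where it is the adjoint action of $h$ on $\fl$. Thus the dual coframe is a Cartan connection of type $(\fl,H)$, as in \cite[Theorem~5.2]{K1}.

\begin{thebibliography}{99}
\bibitem{B} R.~Bryant, \emph{Two exotic holonomies in dimension four, path geometries, and twistor theory}, Proc. Sympos. Pure Math. 53 (1991), 33--88.

\bibitem{CDT} A.~\v{C}ap, B.~Doubrov, D.~The, \emph{On C-class equations}, arXiv:1709.01130.

\bibitem{C} S.-S.~Chern, \emph{The geometry of the differential equation $y'''=F(x,y,y',y'')$}, Sci. Rep. Nat. Tsing Hua Univ. 4 (1940), 97--111.

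\bibitem{D} B.~Doubrov, \emph{Generalized Wilczynski invariants for non-linear ordinary differential equations}, IMA Vol. Math. Appl. 144 (2008), 25--40.

\bibitem{DKM} B.~Doubrov, B.~Komrakov, T.~Morimoto, \emph{Equivalence of holonomic differential equations}, Lobachevskii J. Math. 3 (1999), 39--71.

\bibitem{DZ1} B.~Doubrov, I.~Zelenko, \emph{On local geometry of nonholonomic rank 2 distributions}, arXiv:math/0703662.

\bibitem{DZ2} B.~Doubrov, I.~Zelenko, \emph{Prolongation of quasi-principal frame bundles and geometry of flag structures on manifolds}, arXiv:1210.7334.

\bibitem{DZ3} B.~Doubrov, I.~Zelenko, \emph{Generalized pseudo-product structures and finite type distributions via abnormal extremals}, arXiv:2605.12307.

\bibitem{F} M.~Fels, \emph{The equivalence problem for systems of second-order ordinary differential equations}, Proc. London Math. Soc. 71 (1995), 221--240.

\bibitem{Ko} S.~Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.

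\bibitem{K1} W.~Kry\'nski, \emph{On contact equivalence of systems of ordinary differential equations}, arXiv:0712.1455.

\bibitem{K2} W.~Kry\'nski, \emph{Canonical frames for $Gl(2)$-structures}, arXiv:1012.0711.

\bibitem{K3} W.~Kry\'nski, \emph{$GL(2)$-geometry and complex structures}, arXiv:1910.12669.

\bibitem{K4} W.~Kry\'nski, \emph{On equivalence of systems of differential equations}, Ann. Polon. Math. 134 (2025), 153--186.

\bibitem{S} S.~Sternberg, \emph{Lectures on Differential Geometry}, Prentice-Hall, 1964.

\bibitem{W} E.~J.~Wilczynski, \emph{Projective Differential Geometry of Curves and Ruled Surfaces}, Teubner, 1906.
\end{thebibliography}

\end{document}
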